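\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\set}[1]{\{#1\}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{The Weyl Functions of Random and of Finite-Valued Aperiodic Complex Jacobi Operators Have Natural Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kotani's theorems imply that the Weyl function of a self-adjoint ergodic Jacobi operator almost surely cannot be continued through the spectrum if the coefficients are non-deterministic, or finite-valued and aperiodic. We solve the corresponding problem for complex coefficients. Under either hypothesis the Weyl function is almost surely single-valued and has a non-random natural boundary. For independent coefficients this is the outer boundary of the spectrum. An example shows that Kotani's conclusion about the Lyapunov exponent, in contrast, fails for complex coefficients.
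\end{abstract}

\section{Introduction}

Let $K \subset (\C \setminus \set{0}) \times \C$ be compact and $X := K^{\Z}$. To a sequence $\omega \in X$ with entries $\omega_n = (a_n,b_n)$ we attach the operator
\[(J_\omega \phi)_n := \sqrt{a_n}\,\phi_{n-1} + b_n\phi_n + \sqrt{a_{n+1}}\,\phi_{n+1}\]
on $\ell^2(\Z)$, with principal square roots, and the continued fraction
\[f_\omega(z) := \cfrac{a_1}{z - b_1 - \cfrac{a_2}{z - b_2 - \ddots}}\,,\]
which converges for large $\abs{z}$. Up to the factor $a_1$, this is the Weyl function of the restriction of $J_\omega$ to the right half-line. We draw $\omega$ from a probability measure $P$ on $X$ that is invariant and ergodic for the shift $(S\omega)_n := \omega_{n+1}$. We call $(\omega_n)_{n \leq 0}$ the past of $\omega$ and $(\omega_n)_{n \geq 1}$ its future. The measure $P$ is \emph{deterministic} if the past determines the future on a Borel set of full measure, and \emph{periodic} if it is carried by a finite orbit.

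The spectrum of $J_\omega$ is almost surely equal to a fixed set $\Sigma$, because the reciprocal of the resolvent norm is shift invariant and continuous in $z$. Let $G_\infty$ be the unbounded component of $\C \setminus \Sigma$. We also need the transfer matrices and the Lyapunov exponent,
\[A_n(z) := \frac{1}{\sqrt{a_n}}\begin{pmatrix} z - b_n & -a_n \\ 1 & 0 \end{pmatrix} \in SL_2(\C), \qquad \gamma(z) := \lim_{n \to \infty} \frac1n \E \log\norm{A_n(z) \cdots A_1(z)}.\]
The function $\gamma$ is non-negative and subharmonic (cf.~\cite{CrSi}), and $\nu := \frac{1}{2\pi}\Delta\gamma$ is a probability measure without atoms. For independent coefficients, under mild assumptions, $\nu$ is the limiting eigenvalue distribution of the finite sections \cite{GoKh}.

How far can $f_\omega$ be continued meromorphically? If $P$ is periodic, $f_\omega$ passes through the spectrum onto a second sheet. For power series, the classical theorems of Steinhaus and Szeg\H{o} give a natural boundary when the coefficients have independent random phases, or take finitely many values without being eventually periodic. For $a_n > 0$ and real $b_n$, the analogues for $f_\omega$ follow from Kotani theory (\cite{Ko1}, \cite{Ko2}, \cite{Si}, see also \cite{Re}). If $P$ is non-deterministic, or finite-valued and not periodic, then $\gamma > 0$ almost everywhere on the real line. There is then no absolutely continuous spectrum, which a continuation through $\Sigma$ would require. The parallel between the two subjects is developed in \cite{BrSi}.

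These arguments need $f_\omega$ to take values in a half-plane, and this property is lost for complex coefficients. In fact we will see that $\gamma$ can then vanish on an interval although both of Kotani's hypotheses hold. It is known that $f_\omega$ is meromorphic on $G_\infty$ (see \cite{Be} for the general theory). Whether it extends any further has, to our knowledge, been open even for $b_n = 0$ and independent signs $a_n = \pm 1$. This is the Feinberg--Zee model \cite{FeZee}, whose spectrum contains the unit disk \cite{ChaChoLi}. Earlier work on random fractions of this type concerns positive coefficients \cite{MaToWo} or the expansion at infinity \cite{LoPr}.

We prove that there is a natural boundary under either of Kotani's hypotheses, and we locate it for independent coefficients. From Kotani we take the idea that an identity between the two half-line solutions forces determinism. Analytic continuation of these solutions in the spectral parameter was used for the almost Mathieu operator in \cite{AvJi}. Our use of normal families is close to the stability theory of groups of M\"obius maps, see \cite{DeDu}.

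\section{Three Lemmas and Two Theorems}

Let $\alpha$ and $\beta$ be the maxima of $\abs{a}$ and $\abs{b}$ on $K$ and put $U := \set{z \in \C : \abs{z} > 2\alpha + \beta + 3}$.

\begin{thm} \label{thm1}
Assume that one of the following holds:
\begin{itemize}
\item[(i)] $P$ is not deterministic,
\item[(ii)] $K$ is finite and $P$ is not periodic,
\item[(iii)] there is no arc on which $\gamma$ vanishes identically.
\end{itemize}
Then there is a domain $G$ with $G_\infty \subset G \subset \C \setminus \supp\nu$ such that, for almost every $\omega$, the function $f_\omega$ extends to a single-valued meromorphic function on $G$ and has no meromorphic continuation along any path in $\C$ that starts in $U$ and leaves $G$.
\end{thm}

As $\C \setminus G$ is uncountable, $f_\omega$ is then almost surely transcendental and solves no linear differential equation with polynomial coefficients.

\begin{thm} \label{thm2}
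If the $\omega_n$ are independent, identically distributed and not constant, then $G = G_\infty$.
\end{thm}

We begin with the situation on $U$. For $z \in U$, $\abs{a} \leq \alpha$ and $\abs{b} \leq \beta$, the map $w \mapsto a/(z-b-w)$ sends the closed unit disk into itself with Lipschitz constant at most $\frac12$. So $f_\omega$ is holomorphic on $U$, bounded by $1$, and continuous in $\omega$ with respect to the supremum norm. Moreover,
\begin{equation} \label{shift}
f_\omega(z) = \frac{a_1}{z} + \frac{a_1b_1}{z^2} + O(z^{-3}), \qquad f_{S\omega}(z) = z - b_1 - \frac{a_1}{f_\omega(z)}.
\end{equation}
Hence $f_\omega$ determines the future of $\omega$.

We identify $w \in \C$ with the line in $\C^2$ through $(w,1)$, and $\infty$ with the line through $(1,0)$. The second formula in \eqref{shift} then reads $A_1(z)f_\omega(z) = f_{S\omega}(z)$. The chordal distance of the lines through $v$ and $x$ is $d(v,x) := \abs{\det(v,x)}/(\norm{v}\norm{x}) \leq 1$, and
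\begin{equation} \label{dist}
d(Av,Ax) = d(v,x)\,\frac{\norm{v}}{\norm{Av}}\,\frac{\norm{x}}{\norm{Ax}} \qquad \text{for } A \in SL_2(\C).
\end{equation}
For $n \geq 1$ put $A^{(n)} := A_n \cdots A_1$ and $A^{(-n)} := (A_0 \cdots A_{-n+1})^{-1}$. For fixed $z$, the theorem of Oseledets \cite[Chapter 3]{Vi} says the following almost surely. If $\gamma(z) = 0$, then $\frac1n\log\norm{A^{(n)}v} \to 0$ for all $v \neq 0$. If $\gamma(z) > 0$, this limit equals $-\gamma(z)$ on exactly one line, the \emph{stable} line, and $\gamma(z)$ elsewhere. The same holds for $A^{(-n)}$ and defines the \emph{unstable} line. The stable line is a measurable function of the future, and the unstable line is a measurable function of the past.

For a domain $D \subset \C$, let $\Mc(D)$ be the Polish space of holomorphic maps from $D$ to the Riemann sphere, with locally uniform convergence. An \emph{invariant family} on $D$ is a Borel map $\omega \mapsto F_\omega \in \Mc(D)$, defined on an invariant set of full measure, with $A_1(z)F_\omega(z) = F_{S\omega}(z)$ for all $z \in D$. For such a family we write
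\[u_n(\omega,z) := \log\norm{A^{(n)}(z)v}, \qquad v \in F_\omega(z), \ \norm{v} = 1,\]
and call $\ell(z) := \E\, u_1(\cdot,z)$ its \emph{exponent}. The first lemma takes the place of the half-plane property. It requires no bound on the number of poles of $F_\omega$.

\begin{lem} \label{lemma1}
The exponent of an invariant family on $D$ is harmonic, and almost surely $u_n(\omega,\cdot)/n \to \ell$ locally uniformly as $n \to \pm\infty$. We have $\gamma = \abs{\ell}$ on $D$. For fixed $z$, the line $F_\omega(z)$ is almost surely the stable line if $\ell(z) < 0$ and the unstable line if $\ell(z) > 0$.
\end{lem}

\begin{proof}
Invariance gives, for $n \geq 1$,
\[u_n(\omega,z) = \sum_{j=0}^{n-1} u_1(S^j\omega,z), \qquad u_{-n}(\omega,z) = -\sum_{j=1}^{n} u_1(S^{-j}\omega,z).\]
For compact $L \subset D$, the map $\omega \mapsto u_1(\omega,\cdot)$ is a bounded Borel map into the separable Banach space $C(L)$. Birkhoff's theorem holds in norm for such maps \cite[Section 4.2]{Kr}. This proves the locally uniform convergence.

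Fix an $\omega$ for which it holds. Locally, $F_\omega(z)$ is spanned by a holomorphic vector $v(z) \neq 0$. The functions
\[\frac1n \log\norm{A^{(\pm n)}(z)v(z)} = \frac1n u_{\pm n}(\omega,z) + \frac1n\log\norm{v(z)}\]
are subharmonic and converge locally uniformly to $\pm\ell$. So $\ell$ and $-\ell$ are both subharmonic, i.e.\ $\ell$ is harmonic. Comparing these limits with the theorem of Oseledets gives the remaining claims.
\end{proof}

By a \emph{chain} we mean a finite sequence of open disks $D_0, \ldots, D_r$ with rational centers and radii such that $D_0 \subset U$ and consecutive disks meet. A continuation of $f_\omega$ along the chain consists of maps $F^j_\omega \in \Mc(D_j)$ with $F^0_\omega = f_\omega$ and $F^{j-1}_\omega = F^j_\omega$ on $D_{j-1} \cap D_j$. These equations define a closed subset of $X \times \prod_j \Mc(D_j)$, which projects injectively to $X$ by the identity theorem. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Ke}, the set of $\omega$ that admit a continuation is Borel, and so are the maps $\omega \mapsto F^j_\omega$. This set is shift invariant by \eqref{shift}, so its measure is $0$ or $1$. In the second case we call the chain \emph{admissible}. Each $F^j$ is then an invariant family, and we denote its exponent by $\ell_j$. Note that $F^r_\omega$ determines $f_\omega$, and thus the future of $\omega$.

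The other two lemmas show what happens if an exponent becomes positive.

\begin{lem} \label{lemma2}
If $\ell_r$ takes a positive value for some admissible chain, then $P$ is deterministic.
\end{lem}

\begin{proof}
Let $Z$ be a countable dense subset of the open set $\set{\ell_r > 0}$. By Lemma \ref{lemma1} there is a set of full measure on which $F^r_\omega(z)$ is the unstable line for all $z \in Z$. If two sequences in this set have the same past, their maps $F^r$ agree on $Z$ and hence on $D_r$. So they have the same future.
\end{proof}

\begin{lem} \label{lemma3}
If $\ell_r$ takes a positive value for some admissible chain and $K$ is finite, then $P$ is periodic.
\end{lem}

\begin{proof}
Suppose that $P$ is not periodic. Then the law of the future has no atoms. Indeed, an atom would be a periodic sequence by Poincar\'e recurrence, and by ergodicity it would almost surely be the future of $S^{-n}\omega$ for arbitrarily large $n$.

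Choose $c > 0$ and a closed disk $L \subset D_r$ with $\ell_r \geq 2c$ on $L$, and let $u_n$ refer to $F^r$. By Lemma \ref{lemma1} and the theorems of Lusin and Egorov, there are $n_0$ and a compact set $B \subset X$ with $P(B) > \frac12$ such that all maps $\omega \mapsto F^j_\omega$ are defined and continuous on $B$ and
\begin{equation} \label{back}
u_{-n}(\omega,z) \leq -cn \qquad \text{for } \omega \in B,\ z \in L,\ n \geq n_0.
\end{equation}

We first find pairs in $B$ whose common past is much longer than their common future. By Egorov's theorem, the Birkhoff averages of the indicator of $B$ converge to $P(B)$ uniformly on a set $B'$ of positive measure. Let $k \geq 2$. For all large $m$, every orbit starting in $B'$ therefore lies in $B$ at more than half of the integer times in $[m - m/k,m]$. For every $N$, some cylinder on the coordinates $1, \ldots, N$ meets $B'$ in positive measure, and this intersection contains two sequences with different futures. So there are an arbitrarily large $m$ and two sequences in $B'$ that agree at $1, \ldots, m$ and differ at $m+1$. They visit $B$ at a common time $n_k \in [m - m/k,m]$.

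Shift both by $n_k$ and put $t_k := m - n_k$. We obtain $\omega^k,\eta^k \in B$ that agree at $-n_k+1, \ldots, t_k$ and differ at $t_k + 1$. Taking $m \geq k$, we have $n_k/(t_k+1) \to \infty$. Consider
\[\psi^j_k(z) := \frac{1}{t_k+1}\log d\big(F^j_{\omega^k}(z),F^j_{\eta^k}(z)\big) \leq 0, \qquad z \in D_j.\]
Both sequences have the same matrix $A^{(-n_k)}$. So \eqref{dist} and \eqref{back} give $\psi^r_k \leq -2cn_k/(t_k+1)$ on $L$ for large $k$. Thus $\psi^r_k \to -\infty$ uniformly on $L$.

Next we carry this back along the chain. If $F \in \Mc(D_j)$ is locally spanned by a holomorphic vector $v \neq 0$, then $\Delta\log\norm{v}$ is twice the square of the spherical derivative $\abs{F'}/(1+\abs{F}^2)$. On a disk $D'$ whose closure lies in $D_j$, this is bounded uniformly over the compact family $\set{F^j_\omega : \omega \in B}$. By the definition of $d$, there is therefore a constant $C$ such that $\psi^j_k + C\abs{z}^2$ is subharmonic on $D'$ for every $k$.

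A sequence of subharmonic functions on a domain that is uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{loc}$ \cite[Theorem 4.1.9]{Ho}. So if $\psi^j_k \to -\infty$ uniformly on some small disk, it does so locally uniformly on $D_j$. As $\psi^{j-1}_k = \psi^j_k$ on $D_{j-1} \cap D_j$, descending induction yields
\begin{equation} \label{infty}
\psi^0_k \to -\infty \qquad \text{locally uniformly on } D_0.
\end{equation}

Finally, fix a closed disk $L_0 \subset D_0$. Since $K$ is finite, the pairs $(\omega,\eta) \in X^2$ with $\omega_1 \neq \eta_1$ form a compact set. On this set $\max_{L_0} d(f_\omega,f_\eta)$ is continuous and positive, hence at least some $\epsilon > 0$. We apply this to $(S^{t_k}\omega^k,S^{t_k}\eta^k)$ and use \eqref{dist} for the common matrix $A^{(t_k)}$. If $e^{C'}$ bounds the norms of all transfer matrices on $L_0$, we get $\max_{L_0}\psi^0_k \geq -2C' + \log\epsilon$. This contradicts \eqref{infty}.
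\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $A_1$ maps the vector $(f_\omega,1)$ to $(f_\omega/\sqrt{a_1})\,(f_{S\omega},1)$, the exponent of the family $f_\omega$ on $U$ is $\E\log\abs{f_\omega/\sqrt{a_1}}$. This is negative, because $\abs{f_\omega/\sqrt{a_1}} \leq \sqrt{\alpha}/(2\alpha+2)$.

We claim that all exponents along an admissible chain are negative. Otherwise, let $j$ be the first index for which this fails. As $\ell_j = \ell_{j-1} < 0$ on $D_{j-1} \cap D_j$, the harmonic function $\ell_j$ is not constant and has a zero. So it takes positive values and vanishes on an arc. We cut the chain off after $D_j$. Then Lemma \ref{lemma2} contradicts (i), Lemma \ref{lemma3} contradicts (ii), and $\gamma = \abs{\ell_j}$ contradicts (iii).

Let $G$ be the union of $U$ and the disks of all admissible chains. This is a domain. By Lemma \ref{lemma1}, $\gamma$ is positive and harmonic on $G$, so $G \cap \supp\nu = \emptyset$. If two of the countably many sets that make up $G$ overlap, then almost surely both families give the stable line on a countable dense subset of the overlap. So they agree there, and all the continuations together form one invariant family on $G$.

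Almost surely, $f_\omega$ has no continuation along any of the countably many chains that are not admissible. A continuation along a path yields a continuation along a chain that covers the path. The path must therefore lie in $G$.

It remains to check $G_\infty \subset G$. For $z \in G_\infty$ put $\phi := (z - J_\omega)^{-1}e_0$, where $e_n$ are the unit vectors. For large $\abs{z}$ we have $(\phi_n)_{n \geq 1} = \sqrt{a_1}\phi_0\,(z - J^+_\omega)^{-1}e_1$, where $J^+_\omega$ is the half-line operator, and so $f_\omega(z) = \sqrt{a_1}\phi_1/\phi_0$. The right-hand side is meromorphic on $G_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may take $K$ to be the support of the law of $\omega_0$, so that $P$ has full support in $X$. Theorem \ref{thm1}(i) applies. We keep the name $f_\omega$ for the extension to $G$ and let $u_n$ refer to this family, whose exponent is $-\gamma < 0$. Since $G$ is connected and unbounded, it suffices to show $G \cap \Sigma = \emptyset$.

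\medskip
\emph{Step 1: The unstable lines form an invariant family $h_\omega$ on $G$, and almost surely $h_\omega(z) \neq f_\omega(z)$ for all $z \in G$.}

Let $z_0 \in G$. By the continuity of $f_\omega$ and countable additivity, there are a closed disk $L \subset G$ around $z_0$, a line $w$ and $\epsilon > 0$ such that the event
\[Y := \set{\omega : d(f_\omega(z),w) \geq \epsilon \text{ for all } z \in L}\]
has positive probability. Let $n_1 < n_2 < \ldots$ be the positive integers $n$ with $S^{-n}\omega \in Y$. Almost surely $n_{k+1}/n_k \to 1$ by Birkhoff's theorem.

For $z \in L$, take a unit vector $v \in f_\omega(z)$, and let $x_k$ be the vector in the line $A^{(-n_k)}(z)^{-1}w$ with $\det(v,x_k) = 1$. Determinants are preserved and $u_{-n}/n \to \gamma > 0$ uniformly on $L$. Hence, for large $k$,
\[\norm{A^{(-n_k)}x_k} \leq \epsilon^{-1}e^{-u_{-n_k}} \leq 1.\]
The difference $x_{k+1} - x_k$ is a multiple of $v$. If $e^C$ bounds the transfer matrices on $L$, it follows that
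\[\norm{x_{k+1} - x_k} = e^{-u_{-n_k}}\norm{A^{(-n_k)}(x_{k+1} - x_k)} \leq 2e^{C(n_{k+1} - n_k) - u_{-n_k}}.\]
This is summable, uniformly on $L$. So the rational maps $z \mapsto A^{(-n_k)}(z)^{-1}w$ converge uniformly on $L$ to a map $h_\omega$ that nowhere meets $f_\omega$. By construction, $h_\omega$ is an invariant family on the interior of $L$. It is not the stable line, so it is the unstable line by Lemma \ref{lemma1}. Countably many such disks cover $G$, and the pieces fit together as in the previous proof.

On $U$, the fraction $z - b_0 - a_0/(z - b_{-1} - a_{-1}/(z - \cdots))$ is also an invariant family that avoids $f_\omega$, so it equals $h_\omega$. In particular, $\abs{h_\omega} \geq 2$ on $U$, and $h_\omega$ determines the past of $\omega$.

\medskip
\emph{Step 2: The supports $\Fc,\Hc \subset \Mc(G)$ of the laws of $f_\omega$ and $h_\omega$ are compact, and $F(z) \neq H(z)$ for all $F \in \Fc$, $H \in \Hc$ and $z \in G$.}

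The maps $f_\omega$ and $h_\omega$ are functions of the future and the past, respectively, so they are independent. Every pair $(F,H) \in \Fc \times \Hc$ is therefore a limit of pairs that do not meet. Since $\abs{F} \leq 1$ and $\abs{H} \geq 2$ on $U$, Hurwitz's theorem shows that $F$ and $H$ do not meet either.

Both $\Fc$ and $\Hc$ are infinite, because $K$ has at least two points. Take distinct $H_1,H_2,H_3 \in \Hc$, and let $N \subset G$ be the discrete set on which two of them agree. For any sequence $F_k$ in $\Fc$, the cross ratios of $F_k,H_1,H_2,H_3$ omit $0,1,\infty$ on $G \setminus N$. By Montel's theorem we may assume that $F_k$ converges locally uniformly on $G \setminus N$. Again by Hurwitz's theorem, the limit does not meet $H_1$ there.

Near a point of $N$, rotate the sphere so that $H_1$ is finite. The functions $1/(F_k - H_1)$ are then holomorphic and converge uniformly on a small circle around this point, hence also inside it. So $F_k$ converges in $\Mc(G)$, and $\Fc$ is compact. The same argument applies to $\Hc$.

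\medskip
\emph{Step 3: The contraction along $f_\omega$ is uniform.}

Every $\eta \in X$ is a limit of sequences $\omega$ with $f_\omega \in \Fc$. By Step 2 and the identity theorem, $f_\eta$ extends to an element of $\Fc$ that depends continuously on $\eta$. Thus $f$ is an invariant family on $G$ for \emph{every} ergodic measure $Q$ on $X$. Its exponent $\ell_Q(z) = \int u_1(\cdot,z)\,dQ$ depends continuously on $Q$ in the weak topology.

Given $Q$ and $0 < p < 1$, let $Q_p$ be obtained from $Q$ by replacing each coordinate, independently with probability $p$, by a fresh sample from the law of $\omega_0$ under $P$. As a factor of the product of $Q$ with a Bernoulli shift, $Q_p$ is ergodic. It is not deterministic, because the conditional law of the first coordinate given the past is not a point mass. The proof of Theorem \ref{thm1}, applied to $Q_p$ and chains inside $G$, gives $\ell_{Q_p} < 0$ on $G$. Letting $p \to 0$, we get $\ell_Q \leq 0$. Since $\ell_Q$ is harmonic on $G$ and negative on $U$, it is negative on $G$.

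Now fix $z \in G$. Suppose that for every $n \geq 1$ there is an $\eta$ with $u_n(\eta,z) \geq 0$. A weak limit of the averages along these orbit segments is then an invariant measure for which $u_1(\cdot,z)$ has a non-negative integral. The same holds for one of its ergodic components, which we have just excluded. So $\max_\eta u_n(\eta,z) < 0$ for some $n$, and hence there are $C,c > 0$ with
\begin{equation} \label{unif}
u_n(\eta,z) \leq C - cn \qquad \text{for all } \eta \in X,\ n \geq 1.
\end{equation}

\medskip
\emph{Step 4: The operator $z - J_\omega$ is almost surely invertible.}

By Step 2 there is a $\delta > 0$ with $d(F(z),H(z)) \geq \delta$ on $\Fc \times \Hc$. A sequence $\phi$ solves $J_\omega\phi = z\phi$ if and only if the vectors $\Phi_n := (\sqrt{a_{n+1}}\phi_{n+1},\phi_n)$ satisfy $\Phi_n = A_n\Phi_{n-1}$. Choose solutions $\phi^\pm$ with $\Phi^+_0 \in f_\omega(z)$, $\Phi^-_0 \in h_\omega(z)$ and $\det(\Phi^-_0,\Phi^+_0) = 1$. Almost surely $\norm{\Phi^+_m}\norm{\Phi^-_m} \leq \delta^{-1}$ for all $m \in \Z$. With \eqref{unif} we obtain
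\[\abs{\phi^+_n\phi^-_m} \leq \delta^{-1}e^{C - c(n-m)} \qquad \text{for } n \geq m.\]
So the matrix with entries $\phi^+_{\max(n,m)}\phi^-_{\min(n,m)}$ is bounded on $\ell^2(\Z)$. It is a right inverse of $z - J_\omega$ because $\det(\Phi^-_m,\Phi^+_m) = 1$ for all $m$. Both matrices are symmetric, so it is also a left inverse. Hence $z \notin \Sigma$.
\end{proof}

Some hypothesis is needed in Theorem \ref{thm1}, and aperiodicity alone is not enough: the quasi-periodic finite-gap Jacobi operators have two-valued algebraic Weyl functions. Nor can (i) and (ii) be reduced to (iii), as they are in the self-adjoint case. Let $c_n$ be independent and uniformly distributed on $\set{1,i}$ and put
\[a_n := \frac{c_{n-1}^2}{(c_{n-2} + c_{n-1})(c_{n-1} + c_n)}, \qquad b_n := 0.\]
This process takes finitely many values, is finitely dependent and is not constant, so it satisfies both (i) and (ii). A diagonal similarity that is bounded in both directions turns $J_\omega\phi = z\phi$ into $c_ny_{n+1} + c_{n-1}y_{n-1} = z(c_n + c_{n-1})y_n$. For $z \in (-1,1)$, with $s := \sqrt{1-z^2}$ and $x_n := c_n(y_{n+1} - zy_n)/s$, this becomes
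\[\begin{pmatrix} y_{n+1} \\ x_{n+1} \end{pmatrix} = \begin{pmatrix} z & s\overline{c_n} \\ -sc_n & z \end{pmatrix}\begin{pmatrix} y_n \\ x_n \end{pmatrix}.\]
As for the focusing Zakharov--Shabat system, these matrices are unitary. So $\gamma = 0$ on $(-1,1)$, and yet $f_\omega$ has a natural boundary. For dependent coefficients such as these, we have located $G$ only between $G_\infty$ and the unbounded component of $\C \setminus \supp\nu$. We do not know whether it always equals the latter.

\end{document}
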